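# Degree Thresholds for Straight-Line Upward Drawings with Few Slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vertex degrees for which a constant number of slopes suffices for straight-line upward drawings. Every connected acyclic digraph of maximum degree 3 has a strictly upward drawing with at most 131 slopes. These slopes must depend on the digraph, because no finite slope set is universal for such drawings. At maximum degree 4, an explicit family of $n$-vertex digraphs needs $\Omega(n^{1/3})$ slopes, even if crossings and horizontal edges are allowed. If crossings are forbidden, $n/4-2$ slopes may be needed already at maximum degree 3. We also show that the worst-case 2-bend upward planar slope number of planar $st$-graphs is exactly $\Delta-1$. The last two results answer two questions of Bekos, Di Giacomo, Didimo, Liotta, and Montecchiani.

## 1 Introduction

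The *slope number* of a graph is the least number of distinct edge slopes in a straight-line drawing of it. A basic question is for which maximum degrees $\Delta$ this number is bounded. It is bounded for $\Delta=3$ [9], and one fixed set of four slopes serves all cubic graphs [13]. For $\Delta\ge5$ it is unbounded, by counting arguments of Pach and Pálvölgyi [14] and of Barát, Matoušek, and Wood [2]; see also [7]. For planar graphs, a number of slopes depending only on $\Delta$ suffices even without crossings [8].

In this paper we ask the same question for *upward* drawings of directed acyclic graphs (DAGs). Slopes of upward drawings were studied for diagrams of ordered sets by Czyzowicz, Pelc, and Rival [5]. Building on [1], Bekos et al. [3] proved that every set of $\Delta$ slopes containing the horizontal one is *universal* for 2-bend upward planar drawings of planar $st$-graphs, and for 1-bend drawings of the bitonic ones. They asked whether $\Delta$ is tight for two bends, and what the straight-line upward planar slope number is. Klawitter and Mchedlidze [11] and Klawitter and Zink [12] studied which digraphs have upward planar drawings with a given number of slopes. We are not aware of an earlier degree threshold for upward drawings with crossings.

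**Contribution.** We locate the thresholds with and without crossings.

- Every connected DAG with $\Delta\le3$ has a strict upward drawing with at most 131 slopes. In contrast with the undirected case, no finite slope set serves all these DAGs (Section 3).
- There are connected DAGs with $\Delta=4$ that need $\Omega(n^{1/3})$ slopes. The construction is explicit, and its underlying graphs have bounded slope number (Section 4).
- Upward planar drawings may need $\Omega(n)$ slopes for $\Delta=3$, and for planar $st$-graphs with $\Delta=4$. With two bends per edge, the tight bound for planar $st$-graphs is $\Delta-1$ (Section 5).

The following table summarizes the straight-line results for connected digraphs.

| | $\Delta\le2$ | $\Delta=3$ | $\Delta=4$ |
|---|---|---|---|
| slopes, crossings allowed | $\le4$ | $\le131$ | $\Omega(n^{1/3})$ |
| finite universal set for strict drawings | yes | no | no |
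| slopes, no crossings | $\le4$ | $\Theta(n)$ | $\Theta(n)$ |

The main technical result is the upper bound for $\Delta=3$. We first construct a degenerate upward drawing whose slope equations are linearly independent. We then perturb it into a proper drawing. The view of slopes as linear equations comes from the theory of direction networks (see, e.g., [15]).

## 2 Preliminaries

Digraphs are simple, and the degree of a vertex is its in-degree plus its out-degree. A *drawing* maps the vertices to distinct points and each edge to a segment containing no other vertex. Edges are straight unless bends are mentioned. A drawing is *upward* if $y_u\le y_v$ for every edge $(u,v)$, and *strict* if all these inequalities are strict. A slope set is *universal* for a class of digraphs if each member can be drawn using only these slopes.

A *planar $st$-graph* is a plane DAG with a single source $s$ and a single sink $t$, joined by an edge of the outer face. A digraph has a straight-line upward planar drawing if and only if it is a subgraph of a planar $st$-graph [6].

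For a map $q\colon V\to\mathbb R^2$ and an edge $e=(u,v)$, write $\Delta x_e=x_v-x_u$ and $\Delta y_e=y_v-y_u$. The *run* of a non-horizontal line is its ratio $\Delta x/\Delta y$. A *template* labels each edge either as horizontal or with a run $\rho_e$. It defines one linear equation per edge, namely $\Delta y_e=0$ or $\Delta x_e-\rho_e\Delta y_e=0$. A solution of these equations need not be a drawing. The template is *independent* if its equations are linearly independent, that is, if they are solvable for arbitrary right-hand sides.

We use the following result on undirected graphs.

**Lemma 1 (Keszegh, Pach, Pálvölgyi, and Tóth [10]).** *Every connected graph of maximum degree at most 3 that has a vertex of degree at most 2 has a drawing with five slopes in which no three vertices are collinear.*

A *transitive triangle* $(p,q,r)$ consists of the edges $(p,q)$, $(q,r)$, and $(p,r)$. In an upward drawing, its *lower height* is $\alpha=y_q-y_p$ and its *upper height* is $\beta=y_r-y_q$. Its vertices are not collinear, so $\alpha+\beta>0$. Triangles whose corresponding sides are parallel are homothetic, which gives the following.

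**Lemma 2.** *The proportion $\alpha:\beta$ of a transitive triangle is determined by the ordered triple of slopes of its edges.*

For $\Delta\le2$, the runs $\pm1$ and $\pm\frac12$ are universal for strict upward planar drawings. Draw a path from left to right with runs $\pm1$. For an acyclically oriented cycle, remove a sink and draw the remaining path in this way. Then put the sink at the intersection of the line of run $\frac12$ through the left end and the line of run $-\frac12$ through the right end. The path lies below both lines.

## 3 Upward Drawings for Maximum Degree Three

Let $G=(V,E)$ be a connected DAG with $n\ge3$ vertices and maximum degree at most 3. Let $A$ be the set of vertices of in-degree at most 1, and let $B=V\setminus A$. Vertices of $B$ have out-degree at most 1. An edge is *steep* if it goes from $A$ to $B$, and *flat* otherwise. Thus the steep edges at a vertex are either all outgoing or all incoming.

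**Lemma 3.** *The flat edges form a forest. There is a function $h\colon V\to\{1,\dots,n\}$ that is constant along flat edges and strictly increasing along steep edges.*

*Proof.* Suppose that a path or cycle of flat edges leaves a vertex of $B$ by traversing an edge backward. It arrives at a vertex of $B$, because the edge is flat, and it has just used the only outgoing edge of that vertex. Hence it continues backward, and stays in $B$, from then on.

A flat cycle is not directed, so it has a vertex with two incoming cycle edges. This vertex lies in $B$. By the observation above the cycle is then directed, a contradiction.

Next, consider a flat path from a vertex of $B$ to a vertex of $A$. Its first backward step, if any, would start at its first vertex or at a vertex of in-degree at least 2. Both lie in $B$, so the path would never reach $A$. Hence the path is directed.

Now contract the flat trees. Steep edges enter a tree at vertices of $B$ and leave it at vertices of $A$. A loop or directed cycle in the contracted digraph would therefore give a closed directed walk in $G$. So the contracted digraph is acyclic, and we let $h$ be a topological numbering of it. ∎

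If $G$ is cubic, choose a steep edge $e^*$ on a cycle of the underlying graph, which exists by Lemma 3, and let $G'=G-e^*$. Otherwise let $G'=G$. In both cases $G'$ is connected and has a vertex of degree at most 2. The edge $e^*$ will have a slope of its own.

A vertex is *ordinary* if it has a flat edge, and *extreme* otherwise. An extreme vertex is a source or a sink, and an ordinary vertex has at most two steep edges. The *blocks* are the connected components of the graph on $V$ formed by the steep edges of $G'$.

A block is *open* if it contains an ordinary vertex with at most one steep edge in $G'$, or an extreme vertex with at most two. One such vertex is chosen as its *root*. The other blocks are *closed*. Every vertex of degree at most 2 in $G'$ lies in an open block. In particular, an open block exists, and the ends of $e^*$ lie in open blocks. In a closed block, every ordinary vertex has two steep edges and exactly one flat edge.

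Call two blocks adjacent if a flat edge joins them. Since $G'$ is connected, each closed block has a flat edge to a block that is nearer to the set of open blocks. Fix one such edge as the *link* of the block. Its end in the block is the root of the block, and is called a *closed root*.

The link is the only flat edge of this root. The other end of the link is not a closed root, since the only flat edge of a closed root leads to a nearer block.

**Lemma 4.** *There is an independent template on $G'$ with at most 24 distinct runs that has a solution $p$ in which $\Delta y_e>0$ for every edge $e$ of $G$ not labeled horizontal, including $e^*$.*

*Proof.* Label the flat edges other than the links as horizontal, and give the links run 0.

We place each block separately, taking its vertices by non-increasing distance from the root. An *earlier neighbor* of $v$ is a previously placed vertex joined to $v$ by a steep edge of $G'$. Every vertex other than the root has a later neighbor in its block. Hence every vertex has at most two earlier neighbors, and only extreme vertices and closed roots can have two.

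Two vertices are *partners* if they are the two earlier neighbors of a common vertex. Each vertex has at most three partners. Put $\delta=1/(2n+4)$ and $K=12(n+2)^2$, and measure distances in the maximum norm. We maintain the following invariants.

**I1** Every ordinary vertex $v$ other than a closed root has $y_v=h(v)$. Extreme sources have $y_v\le0$, and extreme sinks have $y_v\ge n+1$.

**I2** Every vertex $v$ is at distance at least $\delta(1+|y_v|)$ from each of its previously placed partners.

*Case 1: $v$ has at most one earlier neighbor.* Set $y_v=h(v)$ if $v$ is ordinary, $y_v=0$ if it is an extreme source, and $y_v=n+1$ if it is an extreme sink. Then $\delta(1+|y_v|)\le\frac12$.

If $v$ has no earlier neighbor, choose $x_v$ so that **I2** holds. If it has an earlier neighbor $a$, then by **I1** the edge between them points upward and $|y_v-y_a|\ge1$. The runs $0,1,2,3$ for this edge give four positions for $v$ at mutual distance at least 1. Each partner excludes at most one of them, so one of them satisfies **I2**.

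In the remaining cases $v$ has two earlier neighbors $a$ and $c$. Let $D$ be their distance. By **I2** and $\bigl||y_a|-|y_c|\bigr|\le D$, we have
$$D\ge\frac{\delta}{3}\,(1+|y_a|+|y_c|).$$
Choose $\sigma\in\{0,1\}$ such that
$$o:=|(x_a-x_c)-\sigma(y_a-y_c)|\ge D/2 .$$
For $\kappa>0$, consider the line of run $\sigma$ through $a$ and the two lines of runs $\sigma\pm\kappa$ through $c$. The first line meets the other two at the heights $y_c+o/\kappa$ and $y_c-o/\kappa$. We place $v$ at one of these intersections.

*Case 2: $v$ is a source or a sink.* Assume that it is a sink, the other case being symmetric. Taking $\kappa=4^{-j}/K$ for $j=0,1,2,3$ gives four candidate positions, at the heights $y_c+4^jKo$. Since
$$Ko\ge(n+2)(1+|y_a|+|y_c|),$$
all four heights exceed $n+1$. So **I1** holds and the edges from $a$ and $c$ point upward. If $v$ is a closed root, its link points upward as well.

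At the $j$-th candidate we have $\delta(1+|y_v|)\le2\delta\,4^jKo$. Two candidates $j<j'$ are at distance at least $\frac34\,4^{j'}Ko$. As $4\delta<\frac34$, each partner excludes at most one candidate, so one of them satisfies **I2**.

*Case 3: $v$ is a closed root that is neither a source nor a sink.* Assume that its steep edges are incoming and its link is outgoing, the other case being symmetric. Name the earlier neighbors so that $y_a\le y_c$. By **I1**, $y_c\le h(v)-1$.

Let $M$ be a number larger than all values $o$ arising in this case, in all blocks. Such a number can be fixed in advance of placing the roots, because no vertex is placed after the root of its block. Take $\kappa=M$ and $y_v=y_c+o/M$. Then $y_a\le y_c<y_v<h(v)$. The other end of the link has height $h(v)$, so all three edges at $v$ point upward. A root has no partners, so **I2** holds trivially.

Finally, process the closed blocks by increasing distance from the open ones, and translate each horizontally so that its link becomes vertical. This defines $p$. The horizontal labels are respected by **I1** and Lemma 3. The edge $e^*$ is steep and its ends are not closed roots, so it points upward by **I1**. The runs used belong to
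$$\{0,1,2,3\}\ \cup\ \{\sigma\pm4^{-j}/K\}\ \cup\ \{\sigma\pm M\},\qquad \sigma\in\{0,1\},\ 0\le j\le3,$$
which has at most 24 elements.

To prove independence, prescribe arbitrary right-hand sides. The edges labeled horizontal form a forest on the ordinary vertices other than the closed roots. So their equations can be met by choosing the heights of these vertices.

Now go through each block in the order above. A vertex with at most one earlier neighbor keeps its height, or receives any height if it has none yet. Its $x$-coordinate meets the equation of the edge to that neighbor. A vertex with two earlier neighbors has both coordinates still free, and its two edges have different runs, so both equations can be met. Horizontal translations of the closed blocks then meet the equations of the links without affecting the other equations. ∎

The solution $p$ may have coinciding vertices, overlapping edges, and horizontal edges. The next lemma removes all these defects at once.

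**Lemma 5.** *$G$ has a strict upward drawing with no three collinear vertices in which the edges of $G'$ use at most 130 slopes.*

*Proof.* Apply Lemma 1 to the underlying graph of $G'$, and rotate the resulting drawing $\Gamma_0$ so that no edge is horizontal or vertical. Let $c(e)\in\{1,\dots,5\}$ be the index of the slope of $e$ in $\Gamma_0$.

Introduce a variable $s_{\rho,c}$ for each run $\rho$ of the template of Lemma 4 and each index $c$. Introduce also two variables $t_c^+$ and $t_c^-$ for each $c$. Let $z$ be the vector of these at most $24\cdot5+10=130$ variables. Let $z_0$ be its value given by $s_{\rho,c}=\rho$ and $t_c^\pm=0$.

A *sign pattern* $\pi$ assigns a sign to every edge labeled horizontal. It defines a linear system $L_\pi(z)$ with the following equation for each edge $e$ of $G'$:
$$
\begin{aligned}
\Delta x_e&=s_{\rho_e,c(e)}\,\Delta y_e &&\text{if $e$ has run $\rho_e$ in the template,}\\
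\Delta y_e&=t^+_{c(e)}\,\Delta x_e &&\text{if $e$ is labeled horizontal and }\pi(e)=+,\\
\Delta y_e&=-t^-_{c(e)}\,\Delta x_e &&\text{if $e$ is labeled horizontal and }\pi(e)=-.
\end{aligned}
$$
For every $\pi$, the system $L_\pi(z_0)$ is the template, which is independent. Choose a set $J$ of vertex coordinates such that the template determines all other coordinates uniquely from arbitrary values $\xi$ on $J$. For $z$ outside a proper algebraic set, the same holds for $L_\pi(z)$. Its solution $q_\pi(z,\xi)$ is a rational function of $(z,\xi)$ with rational coefficients.

*We claim that, for every $\pi$, no three vertices are identically collinear in $q_\pi(z,\xi)$.* There is a value $z_1$ for which $L_\pi(z_1)$ prescribes exactly the slopes of $\Gamma_0$.

This system is independent. Indeed, order the vertices of $G'$ by non-increasing distance from a vertex of degree at most 2. Each vertex then has at most two edges to previous vertices, and these edges are not parallel in $\Gamma_0$. So the system can be solved vertex by vertex for any right-hand sides.

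Consequently, for every $z$ near $z_1$, the system $L_\pi(z)$ has a solution near $\Gamma_0$, in which no three vertices are collinear. Some such $z$ avoids the algebraic set above, and the claim follows.

Choose $z$ close to $z_0$ with all $t_c^\pm>0$, and choose $\xi$ close to the values of $p$ on $J$. Make all entries of $(z,\xi)$ algebraically independent over $\mathbb Q$. Keep the equations of the edges with a run, and for the edges labeled horizontal impose instead
$$
\Delta y_e=t^+_{c(e)}\max(\Delta x_e,0)+t^-_{c(e)}\max(-\Delta x_e,0). \tag{1}
$$
This piecewise linear system differs from the template by terms whose Lipschitz constants tend to 0 as $z\to z_0$. On the coordinates outside $J$ the template is invertible. By the contraction principle, the system therefore has a solution $q$ with the values $\xi$ on $J$, and $q\to p$ as $(z,\xi)$ approaches its limiting value.

Let $\pi$ record the signs of the $\Delta x_e$ in $q$, treating zero as positive. Then $q=q_\pi(z,\xi)$. By the claim and algebraic independence, no three vertices of $q$ are collinear. In particular they are distinct, and $q$ is a drawing of $G$.

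The edges not labeled horizontal, including $e^*$, point strictly upward because $q$ is close to $p$. For an edge labeled horizontal, $\Delta x_e=0$ would make its ends coincide by (1). Hence $\Delta x_e\ne0$, and (1) gives $\Delta y_e>0$. Each variable accounts for one slope. ∎

Adding the slope of $e^*$ gives our main result.

**Theorem 1.** *Every connected DAG of maximum degree at most 3 has a strict upward straight-line drawing with at most 131 slopes and no three collinear vertices.*

**Corollary 1.** *Every connected ordered set whose covering graph has maximum degree at most 3 has a diagram with at most 131 slopes.*

The slopes in Theorem 1 depend on $G$, and some of them are very close to each other. The next theorem shows that the dependence cannot be avoided.

**Theorem 2.** *No finite slope set is universal for strict upward drawings of connected DAGs of maximum degree 3.*

*Proof.* Let $\mathcal S$ be a finite slope set. By Lemma 2, there is a constant $C$ such that $1/C\le\alpha/\beta\le C$ for every transitive triangle drawn strictly upward with slopes in $\mathcal S$.

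Take $N>C^2$ and disjoint transitive triangles $(p,q,r)$ and $(p_j,q_j,r_j)$ for $j=1,\dots,N$. Add

- the edges $(p,p_1)$ and $(q_N,q)$, and the edges $(q_j,p_{j+1})$ for $j<N$;
- a directed path $r,z_1,\dots,z_N$ through new vertices, and the edges $(z_j,r_j)$.

The result is connected, is acyclic, and has maximum degree 3.

Consider a strict upward drawing with slopes in $\mathcal S$. Let $\alpha,\beta$ be the heights of the first triangle and $\alpha_j,\beta_j$ those of the others. The directed path $p,p_1,q_1,\dots,p_N,q_N,q$ gives $\alpha\ge\sum_j\alpha_j$. Moreover, $q_j$ is below $q$ and $r_j$ is above $r$, so $\beta_j\ge\beta$. Hence
$$\alpha\ge\sum_j\beta_j/C\ge N\beta/C>C\beta,$$
a contradiction. ∎

## 4 Upward Drawings for Maximum Degree Four

With a fourth edge at each vertex, the proportion of a triangle can be bounded from both sides by those of other triangles. The comparisons can then be chained.

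**Theorem 3.** *For every $k\ge1$ there is a connected DAG with $n=6k-3$ vertices and maximum degree at most 4 such that each of its upward drawings, strict or not, uses at least $k^{1/3}>(n/6)^{1/3}$ slopes.*

*Proof.* Take disjoint transitive triangles $T_i=(p_i,q_i,r_i)$ for $1\le i\le k$ and $(a_i,b_i,c_i)$ for $1\le i<k$. For $i<k$, add the edges
$$(p_{i+1},p_i),\qquad(r_{i+1},r_i),\qquad(q_i,a_i),\qquad(c_i,q_{i+1}).$$
The maximum degree is at most 4. The digraph is acyclic, since
$$p_k,\dots,p_1,\ \ q_1,a_1,b_1,c_1,q_2,\dots,q_k,\ \ r_k,\dots,r_1$$
is a topological order.

Fix an upward drawing, and let $\alpha_i,\beta_i$ be the heights of $T_i$. The vertices $a_i,b_i,c_i$ are not collinear, so $c_i$ is strictly above $a_i$. Hence $q_{i+1}$ is strictly above $q_i$. Also, $p_{i+1}$ is not above $p_i$, and $r_{i+1}$ is not above $r_i$. It follows that
$$\alpha_{i+1}>\alpha_i\ge0\qquad\text{and}\qquad0\le\beta_{i+1}<\beta_i .$$
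Thus the $k$ proportions $\alpha_i:\beta_i$ are distinct. By Lemma 2, the triangles $T_i$ use $k$ distinct ordered triples of slopes, so there are at least $k^{1/3}$ slopes. ∎

The underlying graphs have bandwidth at most 6, and hence bounded slope number [7]. The lower bound is therefore caused entirely by the orientation. Theorems 1 and 3 together give the threshold.

**Corollary 2.** *The number of slopes needed for straight-line upward drawings of connected DAGs of maximum degree at most $\Delta$ is bounded if and only if $\Delta\le3$.*

## 5 Upward Planar Drawings

Klawitter and Zink [12] used spirals to force many slopes in trees with a prescribed embedding. We put a spiral on the boundary of a subdivided 3-connected graph, so that no change of embedding can undo it.

**Theorem 4.** *For every $k\ge3$ there are an upward planar digraph of maximum degree 3 and a planar $st$-graph of maximum degree 4, both with $n=4k$ vertices, such that each of their straight-line upward planar drawings uses at least $n/4-2$ slopes.*

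*Proof.* For $1\le i\le k$, take a path $a_ib_ic_id_i$. Direct it from $a_i$ to $d_i$ if $i$ is even, and from $d_i$ to $a_i$ if $i$ is odd. For $i<k$, add the edges $a_ia_{i+1}$, $c_ib_{i+1}$, and $d_id_{i+1}$, each directed from its odd-indexed end to its even-indexed end. Call this digraph $G_k$. It has maximum degree 3, and it has a plane embedding with outer cycle
$$a_1,\dots,a_k,\ b_k,c_k,\ d_k,\dots,d_1,\ c_1,b_1 .$$

Obtain $G_k^+$ by adding, for $1\le i\le k-2$, the edge $(a_{i+2},d_i)$ if $i$ is odd and the edge $(d_i,a_{i+2})$ if $i$ is even. These edges are nested chords of the outer cycle, so $G_k^+$ is planar. Its maximum degree is 4.

List the paths $a_ib_ic_id_i$, each in its own direction, first those with odd $i$ by decreasing index and then those with even $i$ by increasing index. This is a topological order of $G_k^+$. The only source and the only sink are $d_{k-1}$ and $d_k$, in some order, and they are adjacent. Hence $G_k^+$ is a planar $st$-graph and $G_k$ is upward planar. It suffices to prove the bound for $G_k$.

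Suppressing the vertices of degree 2 in $G_k$ gives a Halin graph. Its tree has the internal path $b_2,c_2,\dots,b_{k-1},c_{k-1}$, and its cycle passes through the leaves $c_1,a_2,\dots,a_{k-1},b_k,d_{k-1},\dots,d_2$. Halin graphs are 3-connected. By Whitney's theorem, the circular orders of the edges around the vertices are the same in all planar drawings of $G_k$, up to a global reflection.

Let $e_i=a_ia_{i+1}$. After a reflection in a vertical line, we may assume that $e_{i-1},e_i,a_ib_i$ appear counterclockwise around $a_i$ for all $2\le i\le k-1$. Let $\theta_i\in[0,\pi]$ be the direction of $e_i$ from its tail to its head.

If $i$ is odd, then $e_{i-1}$ and $e_i$ leave $a_i$ into the closed upper half-plane, and the third edge arrives from the closed lower half-plane. The circular order gives $\theta_{i-1}<\theta_i$.

If $i$ is even, then $e_{i-1}$ and $e_i$ enter $a_i$ along the rays at angles $\pi+\theta_{i-1}$ and $\pi+\theta_i$, and the third edge leaves into the closed upper half-plane. Again $\theta_{i-1}<\theta_i$.

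Thus $\theta_1<\dots<\theta_{k-1}$. Only the directions $0$ and $\pi$ share a slope, so there are at least $k-2$ slopes. ∎

A planar digraph has $O(n)$ edges. Hence the worst-case straight-line upward planar slope number is $\Theta(n)$ for every $\Delta\ge3$.

We close with the case of two bends. Bekos et al. [3] proved an upper bound of $\Delta$ slopes and observed a lower bound of $\Delta-1$. A direct adaptation of the column technique of Biedl and Kant [4] and Keszegh et al. [8] closes this gap. Unlike the construction in [3], it does not try to save bends.

**Theorem 5.** *For $\Delta\ge3$, every set of $\Delta-1$ slopes that contains the horizontal slope is universal for 2-bend upward planar drawings of planar $st$-graphs of maximum degree $\Delta$. This number of slopes is worst-case optimal.*

*Proof.* After a horizontal shear, the non-horizontal slopes have runs $0=\rho_1<\dots<\rho_{\Delta-2}$. Let $\rho_{\Delta-1}=\infty$ stand for the horizontal slope.

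Insert the vertices in topological order. Each edge with only its tail drawn ends in an upward vertical ray, and these rays appear from left to right in the order given by the embedding. In a planar $st$-graph, the rays of the edges entering the next vertex $v$ are consecutive.

Place $v$ on the rightmost of these rays, high enough that all new bends lie above all earlier vertices and bends. For $j\ge2$, the $j$-th incoming edge from the right bends once and reaches $v$ with run $\rho_j$. The $j$-th outgoing edge from the left leaves $v$ with run $\rho_j$ and turns vertical at horizontal distance $(j-1)\varepsilon$ to the right of $v$. Here $\varepsilon>0$ is so small that no other ray is reached. In both groups, flatter segments lead to farther rays, so no crossings arise. Each edge has at most one bend near each end.

This handles in-degree and out-degree up to $\Delta-1$. If $s$ has $\Delta$ outgoing edges, its leftmost edge first leaves horizontally to the left, and the others are treated as above. If $t$ has $\Delta$ incoming edges, it is placed on the second ray from the right, and its rightmost edge enters horizontally.

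For the lower bound, $m$ slopes provide at most $m+1$ rays in a closed upper half-plane. So a source of degree $\Delta$ needs $\Delta-1$ slopes. ∎

## 6 Open Problems

(i) Can connectivity be dropped from Theorem 1? Our proof spends a separate slope on one edge of a cubic digraph. We have also made no attempt to optimize the constant 131.

(ii) Is the exponent $1/3$ in Theorem 3 optimal? Does any bounded degree force linearly many slopes when crossings are allowed?

(iii) Theorems 2 and 3 rely on transitive edges. Is the upward slope number bounded for diagrams of ordered sets of maximum degree 4?

(iv) Do planar $st$-graphs of maximum degree 3 have bounded straight-line upward planar slope number?
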